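\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\spec}{spec}

\title[Independence of MCF and heat flow]{The mean curvature flow and the heat flow of an entire graph are asymptotically independent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Given two bounded uniformly continuous functions $f$ and $g$ on $\R^n$, $n\geq 2$, we construct a single smooth graph whose mean curvature flow converges to that of $f$ and whose heat flow converges to that of $g$, uniformly and faster than any power of time. The graph can be placed almost between $f$ and $g$. Alternatively, it can be given an arbitrarily small slope, and we find the sharp order of the height needed in that case. We also show that the mean curvature flow of any bounded graph is asymptotic to some solution of the heat equation, at the optimal rate $1/t$. Together, these results determine all the pairs of long time behaviors that the two flows can have.
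\end{abstract}

\section{Introduction}

A bounded function $u_0$ on $\R^n$ can be evolved by the {\bf graphical mean curvature flow (MCF)},
\begin{equation}
\label{eq:mcf}
\frac{\partial u}{\partial t}=\sqrt{1+|Du|^2}\,\mathrm{div}\left(\frac{Du}{\sqrt{1+|Du|^2}}\right),\qquad u(\cdot,0)=u_0,
\end{equation}
or by its linearization at a horizontal plane, the {\bf heat flow},
\begin{equation}
\label{eq:heat}
\frac{\partial v}{\partial t}=\Delta v,\qquad v(\cdot,0)=u_0.
\end{equation}
We ask what the long time behavior of one solution says about the other. We take initial data in the space $X$ of bounded uniformly continuous functions on $\R^n$, with the supremum norm $\|\cdot\|$, and write $u(\cdot,t)=S_tu_0$ and $v(\cdot,t)=P_tu_0$. For Lipschitz data, $S_tu_0$ is the solution of Ecker--Huisken~\cite{EH}, and $S_t$ extends to $X$ by continuity.

When $n=1$, each flow determines the other asymptotically: Nara--Taniguchi~\cite{NT} proved that $\|S_tu_0-P_tu_0\|=O(t^{-1/2})$ for $u_0\in C^{2,\alpha}(\R)$. Nara~\cite{Nara} obtained the same conclusion for radially symmetric graphs in higher dimensions. The two flows also agree for graphs that are asymptotic to a horizontal plane, since both converge to that plane (see \cite{CS,CKN}).

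Drugan--Nguyen~\cite{DN} discovered that the flows can separate when $n\geq2$. For each $\ve>0$, they found a periodic graph for which $v\to1$ while $u$ tends to some constant smaller than $\ve$. They also found a graph for which $v\to 1$ while $\liminf u(0,t)\leq\ve$ and $\limsup u(0,t)\geq1$. Both graphs carry thin spikes, whose height and slope blow up as $\ve\to0$. We know of no later strengthening of these examples.

Our purpose is to show that for $n\geq 2$ there is no relation at all between the two flows: each can be prescribed exactly, and independently of the other.

\begin{theorem}
\label{thm:main}
Let $n\geq2$, $f,g\in X$, and $\ve>0$. There is a function $u_0\in C^\infty(\R^n)$, with bounded derivatives of all orders and with
\begin{equation}
\label{eq:range}
\min(f,g)-\ve\leq u_0\leq\max(f,g)+\ve\quad\text{on }\R^n,
\end{equation}
such that
\begin{equation}
\label{eq:shadow}
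\|S_tu_0-S_tf\|+\|P_tu_0-P_tg\|\leq\ve\quad\text{for all }t\geq\ve,
\end{equation}
and, for every $k\in\mathbb N$,
\begin{equation}
\label{eq:exact}
\|S_tu_0-S_tf\|+\|P_tu_0-P_tg\|=O(t^{-k})\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

For instance, any two numbers in $(0,1)$ are the uniform limits of $u$ and $v$ for some $u_0$ with $0<u_0<1$. Tall spikes are therefore not needed. Steep graphs are not needed either.

\begin{theorem}
\label{thm:flat}
Let $n\geq2$, $0<L\leq1$, and $M>0$, and let $f,g\in X$ with $\|f\|,\|g\|\leq M$. There is a smooth function $u_0$ that satisfies \eqref{eq:exact} for every $k$ and
\begin{equation}
\label{eq:flat}
\|u_0\|\leq \frac{CM}{L^2},\qquad\|Du_0\|\leq L,\qquad\|D^mu_0\|\leq C_m\frac{L^{3m-2}}{M^{m-1}}\quad(m\geq2).
\end{equation}
In the other direction, every $L$-Lipschitz function $h\in X$ satisfies
\begin{equation}
\label{eq:gap}
\|S_th-P_th\|\leq CL^2\|h\|\quad\text{for all }t\geq0.
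\end{equation}
The constants depend only on $n$ and $m$.
\end{theorem}

Taking $f=0$ and $g=M$, we see from \eqref{eq:gap} that the height $M/L^2$ in \eqref{eq:flat} is optimal up to a constant factor. The next theorem describes the mean curvature flows that appear in \eqref{eq:exact}.

\begin{theorem}
\label{thm:scatter}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] For every $h\in X$, there is $F\in X$ such that $\|S_th-P_tF\|\leq C(n)\|h\|^3/t$ for all $t>0$. The rate cannot be improved to $o(1/t)$ in general.
\item[(ii)] For every $F\in X$, there is $h\in X$ such that $\|S_th-P_tF\|=O(1/t)$.
\end{enumerate}
\end{theorem}

This completes the classification for $n\geq2$. Every pair $(u,v)$ is uniformly asymptotic to a pair $(P_tF,P_tg)$ with $F,g\in X$, and every such pair occurs. The variety of behaviors of $P_tF$ is described in \cite{VZ}. We record two consequences.

\begin{corollary}
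\label{cor}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] Let $c,d\in C^1([0,\infty))$ be bounded, with $tc'(t)\to0$ and $td'(t)\to0$ as $t\to\infty$. There is a bounded smooth $u_0$, of arbitrarily small slope, for which $u(x,t)-c(t)\to0$ and $v(x,t)-d(t)\to0$ locally uniformly in $x$. In particular, the lower and upper limits of $u(0,t)$ and of $v(0,t)$ can be prescribed at will.
\item[(ii)] The set of $u_0\in X$ with $\|S_tu_0-P_tu_0\|\to0$ is closed and nowhere dense in $X$.
\end{enumerate}
\end{corollary}

Here is the idea of the proofs. The nonlinear part of \eqref{eq:mcf} decays like $t^{-2}$. Integrating it back from infinity, as in the Lyapunov--Perron method, we attach to each graph $h$ an effective initial datum $\Phi(h)$. The long time behavior of $S_th$ is governed by the low frequencies of $\Phi(h)$, and that of $P_th$ by the low frequencies of $h$. We start from a smoothing of $g$ and add an oscillation that has no low frequencies. The heat flow forgets this oscillation, but $\Phi$ does not, and a fixed point argument adjusts its amplitude over all of $\R^n$ at once.

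For Theorem~\ref{thm:main}, the oscillation consists of spikes. The idea that spikes carry volume for the heat flow but are erased by the mean curvature flow comes from \cite{DN}, where it is credited to B.~Kleiner. We replace the shrinking tori \cite{Ang} used there by an explicit barrier modeled on the grim reaper, which lets the spikes fill almost all of the space. For Theorem~\ref{thm:flat}, the oscillation consists of three plane waves in resonance. Effective data for modulated periodic initial conditions are familiar in homogenization (see \cite{KL}), where the period tends to zero. Here the period is fixed and the limit is $t\to\infty$.

\section{Decay estimates}
\label{sec:decay}

Constants $C$ and $C_m$ depend only on $n$ and $m$ unless we say otherwise, and $u(t)$ stands for $u(\cdot,t)$. Equation \eqref{eq:mcf} reads $u_t=a^{ij}(Du)u_{ij}=\Delta u+N[u]$, where
\[
a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2},\qquad N[u]=-\frac{D^2u(Du,Du)}{1+|Du|^2}.
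\]

Ecker--Huisken \cite[Corollary 3.2, Proposition 4.4, Theorem 4.6]{EH} proved that for $L$-Lipschitz initial data there is a solution, continuous for $t\geq0$ and smooth for $t>0$, with
\begin{equation}
\label{eq:EH}
\|Du(t)\|\leq L,\qquad\|D^mu(t)\|\leq C(n,m,L)\,t^{(1-m)/2}\quad(m\geq2).
\end{equation}
In particular $|u_t|\leq C(n,L)t^{-1/2}$, so bounded data give solutions that are bounded on finite time intervals. The difference $z=u-u'$ of two such solutions satisfies
\begin{equation}
\label{eq:diff}
z_t=a^{ij}(Du)z_{ij}+b\cdot Dz,\qquad b^k=u'_{ij}\int_0^1\frac{\partial a^{ij}}{\partial p_k}(Du'+\theta Dz)\,d\theta,
\end{equation}
with $|b|\leq C't^{-1/2}$ for some $C'$. Put $\langle x\rangle=\sqrt{1+|x|^2}$. Since $\langle x\rangle+(n+1)t+2C'\sqrt t$ is a strict supersolution of \eqref{eq:diff}, the maximum principle holds for bounded subsolutions. Thus the solution is unique among those satisfying \eqref{eq:EH}, and
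\begin{equation}
\label{eq:contraction}
\|S_th-S_th'\|\leq\|h-h'\|.
\end{equation}
This extends $S_t$ to a contraction semigroup on $X$. Both $S_t$ and $P_t$ commute with translations, with the addition of constants, and with $h\mapsto-h$. Both are invariant under the rescaling
\begin{equation}
\label{eq:scale}
u(x,t)\mapsto\lambda^{-1}u(\lambda x,\lambda^2t),\qquad\lambda>0.
\end{equation}
We may therefore work in the unit ball $\B=\{h\in X:\|h\|\leq1\}$.

The first lemma is a time-interior gradient bound of a known type (see \cite{AC}). We include its short proof.

\begin{lemma}
\label{lem:grad}
If $h\in\B$, then $S_1h$ is $2$-Lipschitz.
\end{lemma}

\begin{proof}
By approximation we may assume that $h$ is Lipschitz. Let $W=\sqrt{1+|Du|^2}$, and let $\mathcal L=\partial_t-a^{ij}(Du)\partial_{ij}$, which is the heat operator along the flow. We have $\mathcal L(u^2/2)=-(1-W^{-2})$, and $\mathcal L(W^{-1})=|A|^2W^{-1}\geq0$ by \cite[Section 3]{EH}, where $A$ is the second fundamental form. Hence
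\[
\mathcal L\left(t(1-W^{-1})+u^2/2\right)\leq W^{-2}-W^{-1}\leq0.
\]
The maximum principle gives $t(1-W^{-1})\leq1/2$, so $W\leq2$ at $t=1$.
\end{proof}

\begin{lemma}
\label{lem:N}
Let $h,h'\in X$, $u(t)=S_th$, $u'(t)=S_th'$, and $z=u-u'$.
\begin{enumerate}
\item[(a)] If $h$ and $h'$ are $2$-Lipschitz, then $\|D^mz(t)\|\leq C_mt^{-m/2}\|z(t/2)\|$ for $t>0$.
\item[(b)] If $h$ is $L$-Lipschitz, $L\leq2$, then $\|N[u](t)\|\leq C\min(L^3t^{-1/2},\|h\|^3t^{-2})$ for $t>0$.
\item[(c)] If $h,h'\in\B$, then $\|N[u](t)-N[u'](t)\|\leq Ct^{-2}\|z(t/2)\|$ for $t\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $(x_0,t)$ and consider $z(x_0+\sqrt t\,y,ts)$ for $|y|\leq1$ and $\frac12\leq s\leq1$. By \eqref{eq:diff}, it solves a uniformly parabolic linear equation with coefficients $a^{ij}(Du)$ and $\sqrt t\,b$. By \eqref{eq:EH} and \eqref{eq:mcf}, the derivatives of these coefficients in $(y,s)$ are bounded in terms of $n$ and their order. The interior Schauder estimates \cite[Chapter 3]{Frd} bound the derivatives of the solution at $(0,1)$ by a constant times its supremum, which is at most $\|z(t/2)\|$ by \eqref{eq:contraction}.

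(b) Taking $h'=0$ in (a) gives $\|D^mu(t)\|\leq C_m\|h\|t^{-m/2}$. Taking $h'=h(\cdot+y)$ and $m=1$, and letting $y\to0$, gives $\|D^2u(t)\|\leq CLt^{-1/2}$. Now use $|N[u]|\leq|Du|^2|D^2u|$.

(c) By Lemma~\ref{lem:grad}, we can apply (a) to any two of the data $S_1h$, $S_1h'$, and $0$, at the time $t-1\geq t/2$. With \eqref{eq:contraction}, this gives
\[
\|D^mu(t)\|+\|D^mu'(t)\|\leq C_mt^{-m/2},\qquad\|D^mz(t)\|\leq C_mt^{-m/2}\|z(t/2)\|.
\]
The claim follows because, with $G=|Du|+|Du'|$,
\[
|N[u]-N[u']|\leq CG^2|D^2z|+CG|D^2u'||Dz|.\qedhere
\]
\end{proof}

For $L$-Lipschitz $h$ with $L\leq2$, Duhamel's formula gives $\|S_th-P_th\|\leq\int_0^\infty\|N[u](s)\|\,ds$. Splitting the integral at $s=\|h\|^2/L^2$ and using (b), we obtain \eqref{eq:gap}.

\section{Effective initial data}
\label{sec:Phi}

In this section, we define the map $\Phi$, show that its low frequencies can be prescribed, and prove Theorem~\ref{thm:scatter}. The dimension is any $n\geq1$.

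\subsection{Frequency cutoffs}
For $h\in X$, let $\spec h$ be the support of its distributional Fourier transform. We write $h\equiv h'$ if $0\notin\spec(h-h')$. This is an equivalence relation. Recall Bernstein's inequality: if $\spec h\subset\overline{B_r(0)}$, then $h$ is smooth and $\|D^mh\|\leq C_mr^m\|h\|$.

Fix an even real function $\zeta\in C_c^\infty(B_1(0))$ with $\zeta=1$ on $B_{1/2}(0)$. For $T>0$, let $\Pi_T$ and $Q_T$ be the Fourier multipliers with symbols
\[
\zeta(\sqrt T\xi)\qquad\text{and}\qquad e^{T|\xi|^2}\zeta(\sqrt T\xi).
\]
Each is the convolution with a rescaling of a fixed Schwartz function of integral one. Their norms on $X$ are therefore bounded by a constant $\kappa=\kappa(n)\geq1$. Moreover, $\Pi_Th\equiv h$, $\|\Pi_Th-h\|\to0$ as $T\to0$, and $P_tQ_T=P_{t-T}\Pi_T$ for $t\geq T$. We also have
\begin{equation}
\label{eq:high}
\|P_t(h-\Pi_Th)\|\leq Ce^{-t/(8T)}\|h\|.
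\end{equation}
To see this, scale to $T=1$. The case $t\leq1$ is trivial. For $t\geq1$, the symbol $e^{-t|\xi|^2}(1-\zeta(\xi))$ vanishes on $B_{1/2}(0)$, so its Sobolev $H^n$ norm is at most $Ct^ne^{-t/4}$, and this norm controls the $L^1$ norm of the kernel.

If $h\equiv h'$, then $\Pi_T(h-h')=0$ for large $T$. By \eqref{eq:high},
\begin{equation}
\label{eq:expo}
h\equiv h'\quad\Longrightarrow\quad\|P_th-P_th'\|\to0\text{ exponentially as }t\to\infty.
\end{equation}

\subsection{The map $\Phi$}
For $h\in\B$ and $u(t)=S_th$, we define the {\bf effective initial datum}
\begin{equation}
\label{eq:Phi}
\Phi(h)=Q_2u(2)+\int_2^\infty Q_sN[u](s)\,ds.
\end{equation}
The integral converges in $X$ by Lemma~\ref{lem:N}(c) with $h'=0$, and $\spec\Phi(h)\subset\overline{B_1(0)}$. The map $\Phi$ commutes with translations and fixes constants. Also, $\Phi(h+c)=\Phi(h)+c$ for a constant $c$ whenever $h$ and $h+c$ lie in $\B$.

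\begin{proposition}
\label{prop:Phi}
Let $h,h'\in\B$.
\begin{enumerate}
\item[(a)] $\|\Phi(h)-\Phi(h')\|\leq C\|S_1h-S_1h'\|\leq C\|h-h'\|$.
\item[(b)] $\|S_th-P_t\Phi(h)\|\leq C/t$ for $t>0$.
\item[(c)] If $\Phi(h)\equiv\Phi(h')$, then $\|S_th-S_th'\|=O(t^{-k})$ for every $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=u-u'$ and $E=N[u]-N[u']$, as in Lemma~\ref{lem:N}. Part (a) follows from Lemma~\ref{lem:N}(c) and \eqref{eq:contraction}. For $t\geq2$, Duhamel's formula gives
\begin{align*}
z(t)-P_t(\Phi(h)-\Phi(h'))={}&P_{t-2}(I-\Pi_2)z(2)+\int_2^tP_{t-s}(I-\Pi_s)E(s)\,ds\\
&-\int_t^\infty P_tQ_sE(s)\,ds.
\end{align*}
We apply \eqref{eq:high} to the first two terms and note that $e^{-t/(8s)}\geq e^{-1/8}$ in the third. With Lemma~\ref{lem:N}(c), we get
\begin{equation}
\label{eq:boot}
\|z(t)-P_t(\Phi(h)-\Phi(h'))\|\leq Ce^{-t/16}+C\int_2^\infty e^{-t/(8s)}s^{-2}\|z(s/2)\|\,ds.
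\end{equation}
By scaling, $\int_0^\infty e^{-t/(8s)}s^{-k-2}\,ds$ is a constant multiple of $t^{-k-1}$ for each $k\geq0$. Taking $h'=0$ and $k=0$ proves (b) for $t\geq2$, and for $t\leq2$ both terms in (b) are bounded by (a).

In case (c), the term $P_t(\Phi(h)-\Phi(h'))$ decays exponentially by \eqref{eq:expo}. Then \eqref{eq:boot} improves the bound $\|z(t)\|=O(t^{-k})$ to $\|z(t)\|=O(t^{-k-1})$. Since $z$ is bounded, induction from $k=0$ finishes the proof.
\end{proof}

Let $\B_L$ be the set of $L$-Lipschitz functions in $\B$, with the topology of locally uniform convergence. It is compact and metrizable. The next lemma will allow us to freeze slowly varying coefficients.

\begin{lemma}
\label{lem:local}
The map $\Phi$ is continuous from $\B_L$ to $C(\R^n)$ for locally uniform convergence. Moreover, for every $\gamma>0$ there is $R=R(n,L,\gamma)$ such that, for all $h,h'\in\B_L$ and $x_0\in\R^n$,
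\[
|h-h'|\leq1/R\text{ on }B_R(x_0)\quad\Longrightarrow\quad|\Phi(h)(x_0)-\Phi(h')(x_0)|\leq\gamma.
\]
\end{lemma}

\begin{proof}
Let $h_j\to h$ in $\B_L$. By \eqref{eq:EH}, the solutions $u_j$ are equicontinuous up to $t=0$, and their derivatives are locally uniformly bounded for $t>0$. Every subsequential limit is a solution with initial data $h$ that satisfies \eqref{eq:EH}, so it is $S_th$. Since $|u_j|\leq1$ and $|N[u_j](s)|\leq Cs^{-2}$ for $s\geq2$, dominated convergence in \eqref{eq:Phi} gives $\Phi(h_j)\to\Phi(h)$ pointwise. The convergence is locally uniform by Bernstein's inequality. The second statement is the uniform continuity of $h\mapsto\Phi(h)(0)$ on the compact set $\B_L$, combined with translation invariance.
\end{proof}

\subsection{Prescribing the low frequencies}
For $\eta,T>0$, set
\[
\K(\eta,T)=\left\{\phi\in X:\|\phi\|\leq\eta,\ \spec\phi\subset\overline{B_{1/\sqrt T}(0)}\right\}.
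\]
Its elements vary slowly when $T$ is large:
\begin{equation}
\label{eq:slow}
\|D^m\phi\|\leq C_m\eta\,T^{-m/2}\quad\text{for }\phi\in\K(\eta,T).
\end{equation}
The set $\K(\eta,T)$ is convex. It is compact for locally uniform convergence, by \eqref{eq:slow} and because bounded locally uniform limits preserve the condition on the spectrum. The following proposition turns an approximate construction into an exact one.

\begin{proposition}
\label{prop:match}
Let $F\in X$, and let $\phi\mapsto h_\phi$ be a continuous map from $\K(\eta,T)$ to some $\B_L$. If
\begin{equation}
\label{eq:match}
\|\Phi(h_\phi)-\phi-F\|\leq\eta/\kappa\quad\text{for all }\phi\in\K(\eta,T),
\end{equation}
then $\Phi(h_\phi)\equiv F$ for some $\phi\in\K(\eta,T)$.
\end{proposition}

\begin{proof}
By \eqref{eq:match}, the map $\phi\mapsto\Pi_T(\phi+F-\Phi(h_\phi))$ sends $\K(\eta,T)$ to itself. It is continuous by Lemma~\ref{lem:local}, dominated convergence, and \eqref{eq:slow}. The Schauder--Tychonoff theorem provides a fixed point, for which
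\[
\phi=\Pi_T(\phi+F-\Phi(h_\phi))\equiv\phi+F-\Phi(h_\phi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scatter}}
The estimate in (i) is Proposition~\ref{prop:Phi}(b), rescaled by \eqref{eq:scale} with $\lambda=\|h\|$.

To see that the rate is optimal, take $h=\tanh x_1$ and $U_\lambda(x,t)=u(\lambda x,\lambda^2t)$. The solution depends only on $x_1$ and $t$, so $\|S_th-P_th\|\to0$ by \cite{NT}. Hence $U_\lambda\to V=P_t(\mathrm{sign}\,x_1)$ uniformly on $\R^n\times[1,2]$ as $\lambda\to\infty$. The spatial derivatives converge as well, because they are uniformly bounded by Lemma~\ref{lem:N}(a). Suppose that $\|S_th-P_tF\|=o(1/t)$ for some $F$. Then $Z_\lambda=\lambda^2\left(U_\lambda-(P_{\lambda^2t}F)(\lambda x)\right)$ tends to zero uniformly on $\R^n\times[1,2]$, whereas
\[
(\partial_t-\Delta)Z_\lambda=-\frac{D^2U_\lambda(DU_\lambda,DU_\lambda)}{1+\lambda^{-2}|DU_\lambda|^2}\to-V_{x_1}^2V_{x_1x_1}.
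\]
The limit is not identically zero, which is a contradiction in the sense of distributions.

For (ii), rescale so that $\|F\|\leq1/(2\kappa)$, and take $h_\phi=\phi$ on $\K(1,T)$ with $T\geq1$. At each point $x_0$, we compare $\phi$ with the constant $\phi(x_0)$. Lemma~\ref{lem:local} and \eqref{eq:slow} show that $\|\Phi(\phi)-\phi\|\leq1/(2\kappa)$ on $\K(1,T)$ when $T$ is large. Proposition~\ref{prop:match} gives $\phi$ with $\Phi(\phi)\equiv F$, and we conclude by Proposition~\ref{prop:Phi}(b) and \eqref{eq:expo}. \qed

\section{A graph with densely packed spikes}

This section contains the proof of Theorem~\ref{thm:main}. From now on, $n\geq2$.

\subsection{Barriers for the mean curvature flow}
We first show that the flow erases any perturbation supported well inside small disjoint balls. Neither its height nor the density of the balls matters.

\begin{proposition}
\label{prop:barrier}
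Let $0<\delta\leq1$ and $0<\theta<1/2$, and let $\overline{B_{r_i}(y_i)}$ be disjoint balls with $2\theta\delta<r_i\leq\delta$. Let $w\in C^2(\R^n)$ be bounded with $|Dw|,|D^2w|\leq M$, and set $\Lambda=1+(M+1)^2$. If $h$ is bounded and Lipschitz, and $h=w$ outside $\bigcup_iB_{r_i-2\theta\delta}(y_i)$, then
\[
\|S_th-S_tw\|\leq C(n,M)\,\delta/\theta\quad\text{for }t\geq\Lambda\delta^2.
\]
\end{proposition}

\begin{proof}
Put $\rho=\theta\delta$ and $\tau=\Lambda\delta^2$. Choose $\omega_0\in(0,\pi/2)$ with $\rho\tan\omega_0\geq\|h-w\|$. Take a smooth nondecreasing function $\omega$ on $\R$ that vanishes exactly on $(-\infty,0]$, equals $\omega_0$ on $[\rho,\infty)$, and satisfies $\omega'\leq2/\rho$. Then $\Psi(s)=\int_0^s\tan\omega$ satisfies
\[
\Psi'\geq0,\qquad0\leq\Psi''\leq\frac2\rho(1+\Psi'^2),\qquad\Psi(2\rho)\geq\|h-w\|.
\]
For $0<\gamma\leq1$, let $w_\gamma=w+\gamma\langle x\rangle$, so that $|Dw_\gamma|,|D^2w_\gamma|\leq M+1$. Our barrier is
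\[
w^+(x,t)=w_\gamma(x)+Kt+\sum_i\Psi\Big(r_i-|x-y_i|-\frac t{\Lambda\delta}\Big),\qquad K=n(M+1)+\frac{4\Lambda^2}\rho+1.
\]
The terms of the sum have disjoint supports, and all of them vanish at $t=\tau$. Also, $w^+(\cdot,0)\geq h$.

We claim that $w^+_t>a^{ij}(Dw^+)w^+_{ij}$, except at the centers $y_i$ while the corresponding term is positive. Where the sum vanishes, this holds because $K>n(M+1)$. Otherwise, $0<r=|x-y_i|\leq\delta$ for one index $i$. Write $e=(x-y_i)/r$, $q=Dw_\gamma$, and $p=Dw^+=q-\Psi'e$. Then
\[
w^+_t=K-\frac{\Psi'}{\Lambda\delta},\qquad D^2w^+=D^2w_\gamma+\Psi''\,e\otimes e-\frac{\Psi'}r(I-e\otimes e).
\]
The vectors $p$ and $q$ have the same component $q^\perp$ orthogonal to $e$. Since $1+\Psi'^2\leq1+2|p|^2+2|q|^2\leq2\Lambda(1+|p|^2)$, we have
\[
\Psi''a^{ij}(p)e_ie_j=\Psi''\,\frac{1+|q^\perp|^2}{1+|p|^2}\leq\frac{4\Lambda^2}\rho.
\]
Because $n\geq2$, we also have
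\[
a^{ij}(p)(\delta_{ij}-e_ie_j)=n-1-\frac{|q^\perp|^2}{1+|p|^2}\geq\frac1{1+|q^\perp|^2}\geq\frac1\Lambda.
\]
Therefore $a^{ij}(p)w^+_{ij}\leq n(M+1)+4\Lambda^2/\rho-\Psi'/(\Lambda\delta)<w^+_t$, as claimed.

Let $u(t)=S_th$, and suppose that $u-w^+$ is positive somewhere in $\R^n\times[0,\tau]$. It tends to $-\infty$ as $|x|\to\infty$, so it attains a positive maximum at some $(x,t)$ with $t>0$. This is not one of the excluded points. Indeed, near such a point, $(u-w^+)(\cdot,t)$ is the sum of a differentiable function and a positive multiple of $|x-y_i|$, so it has no local maximum at $y_i$. At the maximum we thus have $Du=Dw^+$, $D^2u\leq D^2w^+$, and $u_t\geq w^+_t$, which contradicts the claim. Hence $u\leq w^+$.

Letting $\gamma\to0$, we find $S_\tau h\leq w+K\tau$. The same argument applies to $-h$ and $-w$, and to $h=w$. So $\|S_\tau h-S_\tau w\|\leq2K\tau\leq C(n,M)\delta/\theta$, and \eqref{eq:contraction} extends the bound to $t\geq\tau$.
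\end{proof}

\subsection{The initial graph}
By the rescaling \eqref{eq:scale}, and after decreasing $\ve$, we may assume that $\|f\|,\|g\|\leq1/4$ and $\ve\leq1/4$. Let $\eta=\ve/4$. We make four choices, in order.

{\it The smoothing.} Using Proposition~\ref{prop:Phi}(a), fix $T_0\in(0,1]$ so small that $f_1=\Pi_{T_0}f$ and $g_1=\Pi_{T_0}g$ satisfy
\begin{equation}
\label{eq:err1}
\|f_1-f\|\leq\eta,\qquad\|g_1-g\|\leq\eta,\qquad\|\Phi(f_1)-\Phi(f)\|\leq\frac\eta{3\kappa}.
\end{equation}

{\it The slow scale.} For $T\geq1$ and $\phi\in\K(\eta,T)$, put $w_\phi=f_1+\phi$. These functions lie in $\B$, and their first and second derivatives are bounded by a constant $M$ independent of $T$ and $\phi$. At each point $x_0$, we compare $w_\phi$ with $f_1+\phi(x_0)$, whose image under $\Phi$ is $\Phi(f_1)+\phi(x_0)$. By Lemma~\ref{lem:local} and \eqref{eq:slow}, we can fix $T$ so large that
\begin{equation}
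\label{eq:err2}
\|\Phi(w_\phi)-\Phi(f_1)-\phi\|\leq\frac\eta{3\kappa}\quad\text{for all }\phi\in\K(\eta,T).
\end{equation}

{\it The spikes.} By Vitali's covering theorem, the open unit cube contains finitely many disjoint closed balls of total volume greater than $1/(1+\eta)$. Fix $\theta>0$ so small that this remains true when each radius is reduced by $2\theta$ and stays positive. There is then a smooth $\Z^n$-periodic function $\chi$, with $0\leq\chi\leq1$ and mean $\mu\geq1/(1+\eta)$, that is supported in the reduced open balls and their integer translates.

{\it The fast scale.} For a small $\delta\in(0,\sqrt{T_0}]$, to be fixed below, define
\begin{equation}
\label{eq:hphi}
h_\phi(x)=w_\phi(x)+\mu^{-1}\chi(x/\delta)\big(g_1(x)-w_\phi(x)\big),\qquad\phi\in\K(\eta,T).
\end{equation}

The graph of $h_\phi$ is close to that of $g$ over most of $\R^n$, and returns to that of $w_\phi$ between the balls. Writing $\chi$ for $\chi(x/\delta)$, we have
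\[
h_\phi=(1-\chi)w_\phi+\chi g_1+(\mu^{-1}-1)\chi\,(g_1-w_\phi).
\]
The first two terms form a convex combination of numbers within $2\eta$ of $f$ and $g$, and the last is at most $\eta$ in absolute value. So $h_\phi$ satisfies \eqref{eq:range} and lies in $\B$. For fixed $\delta$, its derivatives of each order are bounded uniformly in $\phi$, and $\phi\mapsto h_\phi$ is continuous from $\K(\eta,T)$ to some $\B_L$.

\subsection{Evolution by heat flow}
From \eqref{eq:hphi},
\[
h_\phi-g_1=\big(\mu^{-1}\chi(x/\delta)-1\big)(g_1-w_\phi).
\]
The first factor has mean zero, so it is an absolutely convergent Fourier series with frequencies of length at least $2\pi/\delta$. The second factor has its spectrum in $\{|\xi|\leq1/\sqrt{T_0}\}\subset\{|\xi|\leq1/\delta\}$. Thus $\spec(h_\phi-g_1)$ does not meet $B_{1/\delta}(0)$. It follows that $h_\phi\equiv g_1\equiv g$ and $\Pi_{\delta^2}(h_\phi-g_1)=0$. By \eqref{eq:high} and \eqref{eq:err1},
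\begin{equation}
\label{eq:heatclose}
\|P_th_\phi-P_tg\|\leq\eta+Ce^{-t/(8\delta^2)}.
\end{equation}

\subsection{Evolution by mean curvature flow}
Proposition~\ref{prop:barrier} applies to $h_\phi$ and $w_\phi$, and gives
\begin{equation}
\label{eq:mcfclose}
\|S_th_\phi-S_tw_\phi\|\leq C(n,M)\,\delta/\theta\quad\text{for }t\geq\Lambda\delta^2,
\end{equation}
uniformly in $\phi$. Also, $\|S_tw_\phi-S_tf\|\leq2\eta$ by \eqref{eq:contraction}. We now fix $\delta$ so small that $\Lambda\delta^2\leq\ve$, that the terms containing $\delta$ in \eqref{eq:heatclose} and \eqref{eq:mcfclose} add up to at most $\eta$ for $t\geq\ve$, and that
\begin{equation}
\label{eq:err3}
\|\Phi(h_\phi)-\Phi(w_\phi)\|\leq\frac\eta{3\kappa}\quad\text{for all }\phi\in\K(\eta,T).
\end{equation}
The last condition can be met by Proposition~\ref{prop:Phi}(a) and \eqref{eq:mcfclose} at $t=1$. With this choice, every $h_\phi$ satisfies \eqref{eq:shadow}.

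Adding \eqref{eq:err1}, \eqref{eq:err2}, and \eqref{eq:err3}, we obtain \eqref{eq:match} with $F=\Phi(f)$. By Proposition~\ref{prop:match}, there is $\phi$ for which $u_0=h_\phi$ satisfies both
\[
\Phi(u_0)\equiv\Phi(f)\qquad\text{and}\qquad u_0\equiv g.
\]
Now \eqref{eq:exact} follows from Proposition~\ref{prop:Phi}(c) and \eqref{eq:expo}, and Theorem~\ref{thm:main} is proved. \qed

\section{A graph with small slope}

We proved \eqref{eq:gap} in Section~\ref{sec:decay}. To finish the proof of Theorem~\ref{thm:flat}, we replace the spikes by a gentle periodic graph whose average height drifts under the flow.

\subsection{Three waves in resonance}
For $|\sigma|\leq1$, let
\[
p_\sigma(x)=\cos x_1+\cos x_2+\sigma\cos(x_1+x_2).
\]

\begin{proposition}
\label{prop:waves}
For $0<\ell\leq1/4$, the function $\Phi(\ell p_\sigma)$ is constant. As $\ell\to0$,
\[
\Phi(\ell p_\sigma)=-\sigma\ell^3/8+o(\ell^3)\quad\text{uniformly for }|\sigma|\leq1.
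\]
\end{proposition}

\begin{proof}
The solution $u(t)=S_t(\ell p_\sigma)$ is $2\pi\Z^n$-periodic. Denote the mean over a period by $[\,\cdot\,]$. For $s\geq2$, the operator $Q_s$ sends each $2\pi\Z^n$-periodic function to its mean. Since $[u(0)]=0$ and $\frac d{dt}[u]=[N[u]]$, formula \eqref{eq:Phi} becomes
\[
\Phi(\ell p_\sigma)=\int_0^\infty\big[N[u](t)\big]\,dt.
\]
Both the height and the slope of $\ell p_\sigma$ are at most $3\ell$. Lemma~\ref{lem:N} and \eqref{eq:gap} therefore give
\[
\ell^{-3}\|N[u](t)\|\leq C\min(t^{-1/2},t^{-2}),\quad\ell^{-1}\|D^3u(t)\|\leq Ct^{-3/2},\quad\|\ell^{-1}u(t)-P_tp_\sigma\|\leq C\ell^2.
\]
Consider any sequence of parameters with $\ell\to0$ along which $\sigma$ converges, and call the limit $\sigma$ again. For each $t>0$, the functions $\ell^{-1}u(t)$ converge in $C^2$ to
\[
V=P_tp_\sigma=e^{-t}(\cos x_1+\cos x_2)+\sigma e^{-2t}\cos(x_1+x_2).
\]
By dominated convergence and an integration by parts,
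\[
\ell^{-3}\Phi(\ell p_\sigma)\to-\int_0^\infty\big[D^2V(DV,DV)\big]\,dt=\frac12\int_0^\infty\big[|DV|^2\Delta V\big]\,dt.
\]
We compute
\[
|DV|^2=e^{-2t}(\sin^2x_1+\sin^2x_2)+2\sigma^2e^{-4t}\sin^2(x_1+x_2)+2\sigma e^{-3t}\sin(x_1+x_2)(\sin x_1+\sin x_2).
\]
The only Fourier modes that this shares with $\Delta V$ come from the last term, and they add up to $\sigma e^{-3t}(\cos x_1+\cos x_2)$. Hence $[|DV|^2\Delta V]=-\sigma e^{-4t}$, and the limit is $-\sigma/8$.
\end{proof}

\subsection{The initial graph}
Choose $\ell_0=\ell_0(n)\leq1/4$ so that the error in Proposition~\ref{prop:waves} is at most $\ell^3/(24\kappa)$ for $\ell\leq\ell_0$. Fix such an $\ell$ and put $\eta=\ell^3/8$. Suppose for the moment that
\begin{equation}
\label{eq:small}
\|f\|,\|g\|\leq c_0\ell^3.
\end{equation}
By Proposition~\ref{prop:Phi}(a), we can take $c_0=c_0(n)\in(0,1]$ so small that \eqref{eq:small} implies $\kappa\|g\|+\|\Phi(f)\|\leq\eta/(3\kappa)$. For $T\geq4$ and $\phi\in\K(\eta,T)$, define
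\[
h_\phi=\Pi_Tg+\ell(\cos x_1+\cos x_2)-8\ell^{-2}\phi\,\cos(x_1+x_2).
\]
Then $\|h_\phi\|\leq4\ell$ and $\spec h_\phi\subset\overline{B_2(0)}$. Bernstein's inequality gives
\begin{equation}
\label{eq:hbound}
\|D^mh_\phi\|\leq C_m\ell\quad(m\geq0),
\end{equation}
with constants independent of $T$ and $\phi$. The map $\phi\mapsto h_\phi$ is clearly continuous.

\subsection{Evolution by the two flows}
The spectrum of $h_\phi-\Pi_Tg$ lies in $\{|\xi|\geq1/2\}$, so $h_\phi\equiv g$ for every $\phi$.

For the mean curvature flow, we freeze the slowly varying coefficients at a point $x_0$. This gives
\[
h'=\Pi_Tg(x_0)+\ell p_\sigma,\qquad\sigma=-8\ell^{-3}\phi(x_0)\in[-1,1].
\]
By Proposition~\ref{prop:waves},
\[
|\Phi(h')-\Pi_Tg(x_0)-\phi(x_0)|\leq\frac\eta{3\kappa}.
\]
The function $h'$ lies in $\B$ and also satisfies \eqref{eq:hbound}, and $|h_\phi-h'|\leq CR/\sqrt T$ on $B_R(x_0)$ by \eqref{eq:slow}. By Lemma~\ref{lem:local}, we can fix $T$ so large that $|\Phi(h_\phi)(x_0)-\Phi(h')(x_0)|\leq\eta/(3\kappa)$ for all $x_0$ and $\phi$. Altogether,
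\[
\|\Phi(h_\phi)-\phi-\Phi(f)\|\leq\frac{2\eta}{3\kappa}+\|\Pi_Tg\|+\|\Phi(f)\|\leq\frac\eta\kappa.
\]
Proposition~\ref{prop:match} yields $\phi$ with $\Phi(h_\phi)\equiv\Phi(f)$. As in the previous section, $h_\phi$ then satisfies \eqref{eq:exact}.

It remains to remove \eqref{eq:small}. Given $L$ and $M$, set
\[
\ell=L\min(\ell_0,1/C_1),\qquad\lambda=\frac M{c_0\ell^3},
\]
with $C_1$ from \eqref{eq:hbound}. The functions $\lambda^{-1}f(\lambda x)$ and $\lambda^{-1}g(\lambda x)$ satisfy \eqref{eq:small}. Let $h$ be the graph just constructed for them, and put $u_0(x)=\lambda h(x/\lambda)$. Then \eqref{eq:exact} holds by scaling, and $\|D^mu_0\|\leq C_m\ell\lambda^{1-m}$ gives \eqref{eq:flat}. Theorem~\ref{thm:flat} is proved. \qed

\section{Oscillating graphs and generic graphs}

We end with the proof of Corollary~\ref{cor}. For (i), we use slowly oscillating data for the heat equation, a device found for example in \cite{Yag,Tsai}. The function $F(x)=c(|x|^2)$ is bounded and Lipschitz, and
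\[
P_tF(x)=(4\pi)^{-n/2}\int_{\R^n}e^{-|y|^2/4}\,c\big(|x+\sqrt t\,y|^2\big)\,dy.
\]
For $y\neq0$, the ratio $|x+\sqrt t\,y|^2/t$ tends to $|y|^2$. Since $tc'(t)\to0$, it follows that $c(|x+\sqrt t\,y|^2)-c(t)\to0$ locally uniformly in $x$. By dominated convergence, $P_tF(x)-c(t)\to0$ locally uniformly. The same holds for $g(x)=d(|x|^2)$ and $d(t)$. Theorem~\ref{thm:scatter}(ii) gives $f\in X$ with $\|S_tf-P_tF\|\to0$, and we apply Theorem~\ref{thm:flat} to $f$ and $g$. To prescribe the lower and upper limits, take $c$ and $d$ to be affine functions of $\sin\log\log(t+3)$.

For (ii), let $\mathcal D(h)=\limsup_{t\to\infty}\|S_th-P_th\|$. Both flows are contractions, so $\mathcal D$ is $2$-Lipschitz on $X$ and its zero set is closed. If $\mathcal D(h)=0$ and $r>0$, apply Theorem~\ref{thm:main} with $f=h$, $g=h+r$, and $\ve=r$. The resulting graph satisfies $\|u_0-h\|\leq2r$ and $\mathcal D(u_0)=r$. Hence the zero set has empty interior. \qed

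\end{document}
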